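\documentclass[12pt]{iopart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\expandafter\let\csname equation*\endcsname=\relax
\expandafter\let\csname endequation*\endcsname=\relax
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Uniqueness of the Dunkl oscillator]{Uniqueness of the Dunkl oscillator:
exact solvability, complex geodesics and reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
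Oscillators with reflections are considered on the cone over an arbitrary closed
Riemannian manifold. Apart from inverse square singularities on the mirrors, the
metric, the angular potential and the exchange terms are arbitrary smooth data.
It is proved that, in dimension $d\geqslant3$, every such system that is exactly
solvable with an equidistant spectrum is the Dunkl oscillator of a finite
reflection group in flat space. No restriction is placed on the number of
polynomial variables, on their weights or on the relations between them. The main
step holds on every closed manifold: the polynomial eigenfunctions, continued to
imaginary time along geodesics, are shown to define a complex structure on the
whole tangent bundle, so that the Grauert tube is entire. The plane is
exceptional. An explicit planar system is given that meets all the hypotheses and
is not a Dunkl oscillator.
\end{abstract}

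\section{Introduction}
This paper deals with the converse of a known property of the Dunkl oscillator.
Genest, Ismail, Vinet and Zhedanov \cite{GIVZ} showed that the planar oscillator
can be deformed by reflection operators while keeping its equidistant spectrum,
its degeneracies and its polynomial wavefunctions. The same is true for every
finite reflection group in every dimension \cite{Dunkl,DX,FH}. We ask whether any
other Hamiltonian with reflections, in flat or curved space, has these features.

Following Tempesta, Turbiner and Winternitz \cite{TTW}, a Hamiltonian is called
\emph{exactly solvable} if, once the ground state has been factored out, it
preserves a flag
\begin{equation*}
F_0\subset F_1\subset F_2\subset\cdots,
\end{equation*}
where $F_\ell$ consists of the polynomials of weighted degree at most $\ell$ in
suitable variables. The variables and their weights are not prescribed, and this
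is what makes a classification difficult.

For two independent variables of weight one, with an eigenvalue depending only on
the degree, the operators were listed by Krall and Sheffer \cite{KS}. They were
later found to describe superintegrable systems on spaces of constant curvature
\cite{HVYZ}. Constant curvature and reflection groups appear again in the
classification of planar polynomial diffusions by Bakry, Orevkov and Zani
\cite{BOZ}, and in the work of Soukhanov \cite{Souk} on boundaries of maximal
weighted degree. In these works the variables are coordinates on a domain. If the
variables are constrained to a manifold but all have weight one, the geodesics
are plane curves, a situation related to that studied in \cite{Sakamoto}. With
general weights and relations there is no finite system of coefficient equations
to solve.

We treat this general case for oscillators on cones, and prove that in dimension
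$d\geqslant3$ the Dunkl oscillators are the only solutions with a mirror. The
existence of a mirror is all that is needed about the topology. The flatness of
the cone, the Calogero--Moser potential and the form of the exchange terms are
all deduced. The classical motion alone does not give such a conclusion, since
spheres carry infinite-dimensional families of metrics whose geodesics are all
closed \cite{Besse}.

The proof connects exact solvability with the adapted complex structures of
Lempert and Sz\H{o}ke \cite{LS} and of Guillemin and Stenzel \cite{GS}. We use
their description by the geodesic flow in imaginary time, due to Hall and Kirwin
\cite{HK}. Zelditch \cite{Zel} showed that on a thin Grauert tube the length of a
tangent vector is an extremal function built from eigenfunctions. We use this
idea in the opposite direction, to construct the complex structure on the whole
tangent bundle. The roundness of Zoll spheres with an entire tube is a theorem of
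Burns and Leung \cite{BL}; see \cite{LiSong,Song} for projective spaces. The
commutator identity of Section 3 is of the kind introduced by Duistermaat and
Gr\"unbaum \cite{DG}, and the hyperplanes of Section 5 recall those found by
Berest and Veselov \cite{BV} for integrable Schr\"odinger operators.

The paper is organized as follows. Section 2 defines the systems and states the
two theorems. In Section 3 the eigenfunctions are restricted to geodesics.
Section 4 constructs the complex structure. Section 5 determines the metric, the
potential and the exchange terms, in that order. The planar example is given in
Section 6. The geometric results that we quote are stated in Appendix A.

\section{The systems and the main result}
\subsection{Oscillators with reflections}
Let $M$ be a closed connected smooth Riemannian manifold of dimension $n=d-1$,
and let $W$ be a finite group of isometries of $M$. We write
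$R_gf=f\circ g^{-1}$. An involution $s\in W$ is called a \emph{reflection} if its
fixed set, the \emph{mirror}, is a hypersurface that cuts $M$ into two parts
exchanged by $s$. For each reflection choose a smooth function $t_s$ that is odd
under $s$, equals the signed distance to the mirror near it, and vanishes nowhere
else. Given numbers $\mu_s\geqslant0$, constant on conjugacy classes, consider a
$W$-invariant weight
\begin{equation*}
w=h\prod_s|t_s|^{2\mu_s},\qquad h\in C^\infty(M),\quad h>0,
\end{equation*}
and the operator
\begin{equation}\label{L}
\cL=\Delta+\nabla\log w\cdot\nabla-\sum_s\frac{\mu_s}{t_s^2}(\I-R_s)
+\sum_{g\in W}b_g\,(\I-R_g),
\end{equation}
where the $b_g$ are smooth real functions. Since $2t\,\pd_tf-f(t)+f(-t)$ vanishes
to second order at $t=0$, the operator $\cL$ maps $C^\infty(M)$ continuously to
itself. We require that it commute with $W$ and be symmetric on $C^\infty(M)$ in
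$L^2(M,w)$. In \eqref{L} the factor $\sqrt w$ has been removed from the
wavefunctions, so the potential is encoded in $h$. If $f$ is $W$-invariant, then
\begin{equation}\label{Leibniz}
\cL(fp)=f\,\cL p+p\,\cL f+2\nabla f\cdot\nabla p .
\end{equation}

For $\beta>0$, the associated oscillator on the cone over $M$ is
\begin{equation}\label{H}
\mathcal H=-\frac12\Big[\pd_\rho^2+\frac{\beta+1}{\rho}\pd_\rho
+\frac{1}{\rho^2}\cL\Big]+\frac12\rho^2 .
\end{equation}
An angular eigenfunction with $\cL p=-\ell(\ell+\beta)p$, $\ell\geqslant0$, gives
the states
\begin{equation*}
e^{-\rho^2/2}\rho^{\ell}L_j^{(\ell+\beta/2)}(\rho^2)\,p,\qquad
\mathcal E=2j+\ell+\beta/2+1,
\end{equation*}
where $L_j^{(\alpha)}$ is a Laguerre polynomial. The energies thus differ by
integers precisely when all the labels $\ell$ are integers.

We say that the system is \emph{exactly solvable with equidistant spectrum} if
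there are real functions $f_1,\dots,f_r\in C^\infty(M)$ and positive integers
$\ell_1,\dots,\ell_r$ such that the spaces
\begin{equation*}
F_\ell=\operatorname{span}\{f_1^{m_1}\cdots f_r^{m_r}:\
m_1\ell_1+\dots+m_r\ell_r\leqslant\ell\}
\end{equation*}
have a union $\cA$ that is dense in $L^2(M,w)$, and satisfy
\begin{equation}\label{ES}
(\cL+\lambda_\ell)F_\ell\subset F_{\ell-1},\qquad\lambda_\ell=\ell(\ell+\beta).
\end{equation}
By symmetry, $\cL$ acts as $-\lambda_\ell$ on $E_\ell=F_\ell\ominus F_{\ell-1}$.
By density, the nonzero $E_\ell$ are all the eigenspaces, and so they are stable
under $W$. We denote by $\Pi_\ell$ the orthogonal projection on $E_\ell$. A common
divisor of the labels with $E_\ell\neq0$ only reflects the scale of $\cL$, and we
assume that these labels have greatest common divisor $1$.

\subsection{The Dunkl oscillator}
Let $M=S^n$ be the unit sphere and $W\subset O(d)$, and let $\alpha_s$ be a unit
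normal to the mirror of $s$. Put $w_\mu=\prod_s|\alpha_s\cdot x|^{2\mu_s}$ and
\begin{equation*}
\cL_\mu=\Delta+\nabla\log w_\mu\cdot\nabla
-\sum_s\frac{\mu_s}{(\alpha_s\cdot x)^2}(\I-R_s),\qquad
\beta_\mu=n-1+2\sum_s\mu_s .
\end{equation*}
Let $\cP_j$ be the space of polynomials of degree at most $j$ on $S^n$, and let
$\cP=\bigcup_j\cP_j$. The operator $\cL_\mu$ acts as $-j(j+\beta_\mu)$ on the
orthogonal complement of $\cP_{j-1}$ in $\cP_j$ \cite{DX}. With $\cL=\cL_\mu$ and
$\beta=\beta_\mu$, the Hamiltonian \eqref{H} is the Dunkl oscillator
\begin{equation*}
\mathcal H=-\frac12\sum_{i=1}^d\mathcal D_i^2+\frac12\sum_{i=1}^dx_i^2,\qquad
\mathcal D_i=\pd_{x_i}+\sum_s\mu_s\frac{(\alpha_s)_i}{\alpha_s\cdot x}(\I-R_s).
\end{equation*}
The model of \cite{GIVZ} is the case $d=2$, $W=\mathbb Z_2^2$.

\subsection{Statement of the results}
\begin{theorem}\label{main}
Let $d\geqslant3$, and suppose that $W$ contains a reflection or that $M$ is
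homeomorphic to a sphere. If the system is exactly solvable with equidistant
spectrum, then $M$ is isometric to the unit sphere, $w$ is a constant multiple of
$w_\mu$, and
\begin{equation*}
\cL=\cL_\mu,\qquad\beta=\beta_\mu,\qquad F_\ell=\cP_\ell .
\end{equation*}
Thus $\mathcal H$ is a Dunkl oscillator.
\end{theorem}

The hypothesis on $W$ or $M$ cannot be omitted, because the Laplacians of the
projective spaces satisfy \eqref{ES}.

A complex structure on the tangent bundle $TM$ is \emph{adapted} if the map
$\sigma+i\tau\mapsto\tau\dot\gamma(\sigma)$ is holomorphic for every geodesic
$\gamma$. When one exists on all of $TM$, the Grauert tube of $M$ is said to be
\emph{entire}.

\begin{theorem}\label{tube}
Let $M$ and $W$ be arbitrary. If the system is exactly solvable with equidistant
spectrum, then all unit speed geodesics of $M$ are $2\pi$-periodic and the
Grauert tube of $M$ is entire. In particular, the metric is real analytic and has
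non-negative sectional curvature.
\end{theorem}

In Sections 3--5 the system is assumed to be exactly solvable with equidistant
spectrum.

\section{Eigenfunctions along geodesics}
We identify $TM$ with $T^*M$. The geodesic flow is denoted by $\phi_t$ and its
generator by $X$. Functions on $M$ are also regarded as functions on $TM$.

\subsection{Trigonometric polynomials}
\begin{lemma}\label{trig}
If $p\in F_\ell$, then on $TM$
\begin{equation}\label{ODE}
X\prod_{m=1}^{\ell}\big(X^2+m^2|v|^2\big)\,p=0 .
\end{equation}
Hence $p$ is a trigonometric polynomial of degree at most $\ell$ along every unit
speed geodesic.
\end{lemma}
\begin{proof}
Multiplication by $p$ maps $F_b$ into $F_{b+\ell}$. It is symmetric, so
$\Pi_a\,p\,\Pi_b=0$ whenever $|a-b|>\ell$. Let $\cN=\beta^2/4-\cL$, and for an
operator $B$ set
\begin{equation*}
\cT_0B=[\cN,B],\qquad\cT_mB=[\cN,[\cN,B]]-2m^2\{\cN,B\}+m^4B\quad(m\geqslant1).
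\end{equation*}
Since $\cN=(a+\beta/2)^2$ on $E_a$, the map $\cT_0$ kills the blocks
$\Pi_aB\Pi_a$, while $\cT_m$ multiplies $\Pi_aB\Pi_b$ by
\begin{equation*}
\big[(a-b)^2-m^2\big]\big[(a+b+\beta)^2-m^2\big].
\end{equation*}
Therefore $B=\cT_\ell\cdots\cT_1\cT_0\,p$ annihilates $\cA$. This operator is
antisymmetric on $C^\infty(M)$ and $\cA$ is dense, so $B=0$ on $C^\infty(M)$.

On the dense open set of points with trivial stabilizer, write $B=\sum_gB_gR_g$
with differential operators $B_g$. Testing on functions of small support gives
$B_g=0$ for all $g$. As $\Delta$ commutes with every $R_g$, a commutator with
$\cN$ raises the order by at most one and an anticommutator by at most two. In
both cases only $\Delta$ contributes to the highest order. On principal symbols
these two operations are $-2iX$ and multiplication by $2|v|^2$. The symbol of
order $2\ell+1$ of the coefficient of the identity element is thus a nonzero
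multiple of the left side of \eqref{ODE}. This proves \eqref{ODE} on a dense set,
and hence everywhere.
\end{proof}

\subsection{Periodicity of the geodesics}
By Lemma \ref{trig}, Bernstein's inequalities apply to every $p\in F_\ell$ along
every unit speed geodesic $\gamma$. Writing $p(\gamma(z))$ for the continuation
of $p\circ\gamma$ to $z\in\C$, we have
\begin{equation}\label{Bern}
|\nabla p|\leqslant\ell\,\|p\|_\infty,\qquad
|p(\gamma(z))|\leqslant e^{\ell|\im z|}\,\|p\|_\infty .
\end{equation}
In particular $|p|\geqslant\|p\|_\infty/2$ on some ball of radius $1/(2\ell)$. The
$w$-measure of a small ball is bounded below by a fixed power of its radius.
Hence there is a constant $C$ such that
\begin{equation}\label{Nik}
\|p\|_{C^1}\leqslant C(1+\ell)^C\,\|p\|_{L^2(w)},\qquad p\in F_\ell .
\end{equation}
For $u\in C^\infty(M)$, the identity
$\Pi_\ell\cL^Nu=(-\lambda_\ell)^N\Pi_\ell u$ shows that $\|\Pi_\ell u\|_{L^2(w)}$
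decays faster than any power of $\ell$. By \eqref{Nik}, $\sum_\ell\Pi_\ell u$
converges to $u$ in $C^1$. It follows that $(f_1,\dots,f_r)$ separates points and
tangent vectors, and so embeds $M$ in $\R^r$. Each $f_i\circ\gamma$ has period
$2\pi$, and therefore so does $\gamma$. This is the first assertion of Theorem
\ref{tube}.

\subsection{Sharpness of Bernstein's inequality}
The completeness of the eigenfunctions implies that the exponent in \eqref{Bern}
cannot be lowered on any geodesic.

\begin{lemma}\label{sharp}
Every unit speed geodesic $\gamma$ has a parameter $\sigma_0\in\R$ with the
following property. There are no $\epsilon\in(0,1)$ and complex neighbourhood $O$
of $\sigma_0$ such that
\begin{equation}\label{better}
|p(\gamma(z))|\leqslant e^{(1-\epsilon)\ell|\im z|}\,\|p\|_\infty
\end{equation}
for all $z\in O$, all $\ell\geqslant1$ and all $p\in F_\ell$.
\end{lemma}
\begin{proof}
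An isometry that does not fix $\gamma$ pointwise fixes $\gamma(\sigma)$ only for
isolated $\sigma$. We may thus choose $\sigma_0$ so that the stabilizer of
$x=\gamma(\sigma_0)$ in $W$ fixes $\dot\gamma(\sigma_0)$.

Suppose that \eqref{better} holds, and take $1-\epsilon<a<a'<1$. Transporting a
linear function of the normal coordinates at $x$, we obtain a real $W$-invariant
function $\varphi$ near the orbit of $x$, with $\varphi(x)=0$ and
$\nabla\varphi(x)=a\dot\gamma(\sigma_0)$. Let $0\leqslant\chi\leqslant1$ be an
invariant cutoff, equal to $1$ near $x$ and supported where
$|\nabla\varphi|\leqslant a'$. Put $u_\ell=\chi e^{i\ell\varphi}$.

For $j>\ell$ the function $m=\lambda_j-\ell^2|\nabla\varphi|^2$ is at least
$(1-a'^2)j^2$ on the support of $\chi$, and its derivatives are $O(j^2)$. For a
smooth invariant function $A$ supported there, define
\begin{equation*}
TA=-\big[\,i\ell\,(2\nabla\varphi\cdot\nabla+\cL\varphi)+\cL\,\big](A/m).
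\end{equation*}
This is again smooth and invariant, with no larger support. By \eqref{Leibniz},
\begin{equation*}
(\cL+\lambda_j)\big(m^{-1}Ae^{i\ell\varphi}\big)=(A-TA)\,e^{i\ell\varphi}.
\end{equation*}
Since $\Pi_j(\cL+\lambda_j)=0$, iteration gives
$\Pi_ju_\ell=\Pi_j\big(e^{i\ell\varphi}\,T^N\chi\big)$ for every $N$. Moreover
$T^N\chi=O(j^{-N})$ in $C^\infty(M)$, uniformly in $\ell<j$. By \eqref{Nik},
$\sum_{j>\ell}\Pi_ju_\ell$ tends to zero uniformly on $M$ as $\ell\to\infty$.

The functions $p_\ell=\operatorname{Re}\sum_{j\leqslant\ell}\Pi_ju_\ell\in F_\ell$
therefore satisfy $\|p_\ell\|_\infty\to1$ and
\begin{equation*}
p_\ell\big(\gamma(\sigma_0+\zeta/\ell)\big)\longrightarrow\cos a\zeta,
\qquad\zeta\in\R .
\end{equation*}
By \eqref{better} and Vitali's theorem, the convergence extends to all
$\zeta\in\C$, and $|\cos a\zeta|\leqslant e^{(1-\epsilon)|\im\zeta|}$. This
contradicts $a>1-\epsilon$.
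\end{proof}

\section{The complex structure on the tangent bundle}
In this Section the proof of Theorem \ref{tube} is completed. Let $\theta$ be the
Liouville form, $\omega=d\theta$ the symplectic form, $Y$ the generator of the
dilations of the fibres, and $K=|v|^2/2$. Then $\iota_X\omega=-dK$ and
$\iota_Y\omega=\theta$.

\subsection{Continuation to imaginary time}
For $p\in\cA$ let $p_t=p\circ\phi_t$. By \eqref{ODE}, $t\mapsto p_t(v)$ solves a
linear differential equation whose constant coefficients and initial data are
smooth in $v$. It therefore extends to a function $p_z(v)$ that is entire in $z$
and smooth on $\C\times TM$. The identities
\begin{equation}\label{ident}
\{p_z,p'_z\}=0,\qquad Yp_z=z\,Xp_z,\qquad p_{\sigma+\tau z}(v)=p_z(\tau\phi_\sigma v),
\end{equation}
in which $p,p'\in\cA$, $\sigma,\tau\in\R$ and the braces now denote the Poisson
bracket, hold for real $z$. Hence they hold for all $z$. We write $\hat p$ for
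$p_z$ at $z=i$.

Let $\cU\subset TM$ be the open set of points at which some $n$ of the functions
$\hat p$ form a local diffeomorphism to $\C^n$. It contains the zero section,
because there $d\hat p=dp(\delta x)+i\,dp(\delta v)$ and $\cA$ separates tangent
vectors. By the first identity in \eqref{ident}, the $d\hat p$ span an isotropic
space, whose complex dimension is at most $n$. Thus $\cU$ has a unique complex
structure $J$ for which all the $\hat p$ are holomorphic, and $\omega$ is of type
$(1,1)$. The second identity says that $JX=Y$. Consequently $\theta=dK\circ J$
and, with $d^cK=-dK\circ J$, we have $dd^cK=-\omega$. The Levi form of $K$ is
therefore
\begin{equation}\label{Levi}
dd^cK(\xi,J\xi)=\frac{1}{2i}\,\omega(\zeta,\bar\zeta),\qquad
\zeta=\xi+iJ\xi\in T^{0,1}.
\end{equation}
This form is positive definite near the zero section, which is totally real and
along which $K$ has a minimum that is nondegenerate in the normal directions.

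\begin{lemma}\label{psh}
The function $K$ is plurisubharmonic on all of $\cU$.
\end{lemma}
\begin{proof}
Consider the functions $u=\ell^{-1}\log|\hat p|$ with $\ell\geqslant1$,
$p\in F_\ell$ and $\|p\|_\infty\leqslant1$. They are plurisubharmonic on $\cU$,
and $u\leqslant|v|$ by \eqref{Bern}. We claim that $|v|$ is the upper
semicontinuous regularization of their supremum. This makes $|v|$, and hence $K$,
plurisubharmonic.

If the claim fails, there are $\delta>0$ and an open set of nonzero vectors on
which $u\leqslant|v|-\delta$ for all these $u$. Let $\gamma$ be a unit speed
geodesic for which some $\tau\dot\gamma(\sigma)$, $\tau>0$, lies in this set. The
functions
\begin{equation*}
\ell^{-1}\log|p(\gamma(z))|-\im z
\end{equation*}
are subharmonic and non-positive in the upper half-plane, and they are at most
$-\delta$ on a fixed closed disc. Outside the disc they are thus at most
$-\delta$ times its harmonic measure. By Hopf's lemma, they are at most
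$-\epsilon\im z$ near the point $\sigma_0$ of Lemma \ref{sharp}, where
$\epsilon>0$ and the neighbourhood do not depend on $p$ or $\ell$. Since $p$ is
real, this gives \eqref{better} on both sides of the real axis, which is
impossible.
\end{proof}

\subsection{Extension to the whole tangent bundle}
Fix $v\neq0$ and set
\begin{equation*}
\Lambda_v(z)=\{\zeta\in T_v(TM)\otimes\C:\ dp_z(\zeta)=0\ \text{ for all }p\in\cA\}.
\end{equation*}
The $dp_z$ span an isotropic space. Its dimension is $n$ at $z=0$, and therefore
for all $z$ outside a discrete set $S_v$. So $\Lambda_v$ is a holomorphic curve in
the complex Lagrangian Grassmannian. Being meromorphic in Pl\"ucker coordinates,
it extends holomorphically across $S_v$.

Let $z=\sigma+i\tau$ with $\tau>0$. By the third identity in \eqref{ident}, the
vector $\tau\phi_\sigma v$ lies in $\cU$ if and only if some $n$ of the functions
$p_z$ form a local diffeomorphism at $v$. This holds for small $\tau$, and the
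Jacobians are real analytic in $z$. Hence it holds for a dense set of $z$ in the
upper half-plane. In particular $\cU$ is dense in $TM$.

For these $z$, the differential of the real map $\tau\phi_\sigma$ carries
$\Lambda_v(z)$ onto $T^{0,1}$ and multiplies $\omega$ by $\tau$. By \eqref{Levi}
and Lemma \ref{psh}, the Hermitian form $\omega(\zeta,\bar\zeta)/2i$ is then
non-negative on $\Lambda_v(z)$. By continuity it is non-negative for all
$\im z>0$. It is positive definite when $\im z$ is small.

In a symplectic frame, the non-negative Lagrangian subspaces correspond to the
symmetric matrices $Z$ with $\|Z\|\leqslant1$, and the positive ones to those with
$\|Z\|<1$. We have obtained a holomorphic function $Z(v,z)$ of $z$ with
$\|Z\|\leqslant1$ everywhere and $\|Z\|<1$ somewhere. The maximum principle gives
$\|Z\|<1$ in the whole half-plane. Thus $\Lambda_v(i)$ is positive, and so
\begin{equation*}
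\Lambda_v(i)\cap\overline{\Lambda_v(i)}=0\qquad\text{for every }v\neq0 .
\end{equation*}

The space $\Lambda_v(i)$ depends smoothly on $v$. Indeed, given $v_0\neq0$, take a
small circle around $i$ that avoids $S_{v_0}$. For $v$ near $v_0$ and $z$ on this
circle the $dp_z$ have rank $n$, so $Z(v,z)$ is smooth there. Cauchy's formula
then shows that $Z(v,i)$ is smooth.

Setting $T^{0,1}_v=\Lambda_v(i)$ therefore extends $J$ to a smooth almost complex
structure on $TM$. It is integrable and satisfies $JX=Y$ on the dense set $\cU$,
and hence everywhere. Along the map $\sigma+i\tau\mapsto\tau\dot\gamma(\sigma)$
one has $X=\tau\pd_\sigma$ and $Y=\tau\pd_\tau$, so $J$ is adapted. With (A1) of
Appendix A, this proves Theorem \ref{tube}.

\section{Identification of the system}
We now assume $n\geqslant2$ and prove Theorem \ref{main}.

\subsection{The metric}
Suppose first that $W$ contains a reflection, and let $N$ be one of the two
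closed halves of $M$. It has non-negative curvature and a totally geodesic
boundary. If its soul had positive dimension, (A2) would provide a geodesic
$\gamma$ and a parallel unit normal field $e$ along it such that
$\sigma\mapsto\sigma e(\sigma)$ is a Jacobi field. But all normal Jacobi fields
are periodic, by Theorem \ref{tube}. The soul is therefore a point and $N$ is a
disc. In all cases, then, $M$ is homeomorphic to a sphere.

By (A3), all prime geodesics of $M$ have the same length. This length is $2\pi/q$
for some positive integer $q$. Since the Grauert tube is entire, $M$ is a round
sphere of radius $1/q$ by the theorem of Burns and Leung \cite{BL}. Their
statement assumes simple geodesics and the standard differentiable structure, so
the version needed here is proved in Appendix B.

We identify $M$ with $S^n$ by a homothety and use the unit metric from now on.
Then $W\subset O(d)$ and $w=e^\psi w_\mu$ with $\psi$ smooth and invariant. As
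$t^{-2}-\sin^{-2}t$ is smooth at $t=0$, we have
\begin{equation}\label{reduced}
q^{-2}\cL=\cL_\mu+\nabla\psi\cdot\nabla+B,\qquad B=\sum_{g\in W}c_g\,(\I-R_g),
\end{equation}
with smooth functions $c_g$.

\subsection{The polynomial variables}
Consider the continuous functions on $S^n$ that are trigonometric polynomials of
degree at most $j$ on every great circle. They form a closed rotation invariant
space, which contains no full space of spherical harmonics of degree greater than
$j$. This space is therefore $\cP_j$, and Lemma \ref{trig} gives
\begin{equation}\label{incl}
F_\ell\subset\cP_{\lfloor\ell/q\rfloor}.
\end{equation}
We regard polynomials as functions on the complex quadric
$Q=\{z\in\C^d:z\cdot z=1\}$, with its holomorphic metric.

On each great circle, some $f_i$ has degree exactly $\ell_i/q$. Otherwise there
would be $\epsilon>0$ such that every element of $F_\ell$ has degree at most
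$(1-\epsilon)\ell/q$ on that circle, contrary to Lemma \ref{sharp}. Now for
$p\in\cP_j$, the coefficient of $e^{ij\sigma}$ in $p(x\cos\sigma+y\sin\sigma)$ is
the homogeneous part of degree $j$ of $p$, evaluated at $(x-iy)/2$. As the
orthonormal pair $x,y$ varies, these vectors exhaust the null cone $z\cdot z=0$ up
to scale. The leading forms of the $f_i$ thus have no common zero on this cone
other than the origin. It follows that $\cP$ is a finite module over $\cA$.

By Noether's theorem, the algebra $\cB=\cA^W$ is finitely generated and $\cA$ is a
finite module over it. Generators of $\cB$ therefore define a finite map
$\Phi:Q\to\C^m$. Moreover, by \eqref{Leibniz},
\begin{equation}\label{closed}
\nabla f\cdot\nabla f'\in\cB\qquad\text{for all }f,f'\in\cB .
\end{equation}

\begin{lemma}\label{hyper}
Let $Z\subset Q$ be an irreducible hypersurface on which $d\Phi$ has rank less
than $n$. Then $Z$ is a section of $Q$ by a hyperplane through the origin, and
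$Z$ meets the real sphere.
\end{lemma}
\begin{proof}
We work near a generic point of $Z$. Since $\Phi$ is finite, its restriction to
$Z$ is an immersion there. The kernel of $d\Phi$ is then a line $\kappa$
transverse to $Z$, and the gradients of the elements of $\cB$ span $\kappa^\perp$.

By \eqref{closed}, each such gradient is $\Phi$-related to a polynomial vector
field on $\C^m$. Its local flow preserves the rank of $d\Phi$, so it is tangent to
$Z$. Hence $TZ=\kappa^\perp$. In particular $\kappa$ is not null and is spanned by
a unit normal $\alpha$. For $f\in\cB\otimes\C$, the covariant derivative
\begin{equation*}
\nabla_{\nabla f}\nabla f=\tfrac12\nabla(\nabla f\cdot\nabla f)
\end{equation*}
is again tangent to $Z$, by \eqref{closed}. So the second fundamental form of $Z$
in $Q$ vanishes. Then $\alpha$ is constant as a vector of $\C^d$, and $Z$ lies in
the hyperplane $\alpha\cdot z=0$.

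As $n\geqslant2$ and $\alpha$ is not null, the section of $Q$ by this hyperplane is
irreducible, and so it equals $Z$. As $d\geqslant3$, some real unit vector is
orthogonal to both $\operatorname{Re}\alpha$ and $\im\alpha$. This vector belongs
to $Z$.
\end{proof}

\subsection{The potential}
For $f\in\cB$, equation \eqref{reduced} gives
\begin{equation}\label{drift}
\nabla\psi\cdot\nabla f=q^{-2}\cL f-\cL_\mu f\in\cP .
\end{equation}
By Cramer's rule, $\nabla\psi$ is the restriction of a rational vector field on
$Q$ that is regular wherever $d\Phi$ has rank $n$. If this field had a pole, its
polar divisor would pass through a real point $x$, by Lemma \ref{hyper}. Write a
component of the field as $a/b$ with polynomials $a$ and $b$. Since it is
$C^\infty$ on the real sphere, $b$ divides $a$ in the ring of formal power series
at $x$. By faithful flatness, $b$ divides $a$ in the ring of convergent series, so
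there is no pole at $x$. Hence $\nabla\psi$ is a polynomial field. Then
$\Delta\psi\in\cP$, and so $\psi\in\cP$.

Suppose that $\psi$ has degree $m\geqslant1$. Take a non-constant invariant
eigenfunction $f$ of $\cL$, and let $j\geqslant1$ be its degree. On the sphere,
\begin{equation*}
\nabla\psi\cdot\nabla f\equiv-mj\,\psi f\pmod{\cP_{m+j-1}}.
\end{equation*}
The null cone is irreducible for $d\geqslant3$, so $\psi f$ has degree exactly
$m+j$. The right side of \eqref{drift} has degree at most $j$, a contradiction.
Thus $\psi$ is constant.

\subsection{The exchange terms}
We are left with $q^{-2}\cL=\cL_\mu+B$. The operator $B$ is bounded and symmetric
in $L^2(w_\mu)$. It kills the invariant functions and commutes with multiplication
by them.

There are invariant eigenfunctions of $\cL_\mu$ of infinitely many degrees $j$.
For each of these degrees $q^2j(j+\beta_\mu)$ is one of the $\lambda_\ell$, that is
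\begin{equation*}
(\ell+\beta/2)^2-q^2(j+\beta_\mu/2)^2=(\beta^2-q^2\beta_\mu^2)/4 .
\end{equation*}
So $\ell+\beta/2-q(j+\beta_\mu/2)$ tends to zero as $j\to\infty$. It lies in a
fixed coset of $\mathbb Z$, and therefore vanishes for large $j$. This gives
$\beta=q\beta_\mu$. The eigenvalues of $-q^2\cL_\mu$ are thus the numbers
$\lambda_{qj}$.

By the min-max principle, the ordered eigenvalues of $-\cL$ and of $-q^2\cL_\mu$,
counted with multiplicity, differ by at most $q^2\|B\|$. Both sequences lie in
the set $\{\lambda_\ell\}$, whose gaps tend to infinity, so they eventually
coincide. Hence $\dim F_\ell=\dim\cP_{\lfloor\ell/q\rfloor}$ for large $\ell$, and
\eqref{incl} is then an equality. For large $j$, the operators $\cL$ and
$q^2\cL_\mu$ consequently act by the same scalar on $\cP_j\ominus\cP_{j-1}$.

It follows that $B$ has finite rank. Its range is stable under multiplication by
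a non-constant invariant polynomial, and such a multiplication has no eigenvector
in $L^2(w_\mu)$. Therefore $B=0$. The labels that occur are the multiples of $q$,
so $q=1$ by our normalization, and $F_\ell=\cP_\ell$ for all $\ell$. Theorem
\ref{main} is proved.

\section{The plane}
When $d=2$, a complex line through the origin need not meet the real circle, and
the last assertion of Lemma \ref{hyper} fails. The following example shows that
Theorem \ref{main} fails as well. Its even sector is of exceptional Jacobi type;
compare \cite{PTV} and the quasi-invariants of \cite{FJ}.

Let $M$ be the unit circle with angle $\varphi$, let $R$ be the reflection
$\varphi\mapsto-\varphi$, and put $x=\cos\varphi$. For $\mu>2$ define
\begin{gather*}
P=1+2(\mu-1)x^2,\qquad w=\frac{|\sin\varphi|^{2\mu}}{P^2},\qquad
L=\pd_\varphi^2+(\pd_\varphi\log w)\,\pd_\varphi,\\
\cL=L-\frac{\mu}{\sin^2\varphi}(\I-R)+\Big(2-2\mu-\frac{LP}{2P}\Big)(\I-R).
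\end{gather*}
This operator has the form \eqref{L}, commutes with $R$ and is symmetric. Consider
\begin{equation*}
\cA=\{y\in\R[x]:\ P\text{ divides }y'\}\ \oplus\ P\sin\varphi\;\R[x].
\end{equation*}
It is an algebra, and it is dense because it contains $P^2\cP$. Let
$F_\ell=\cA\cap\cP_\ell$. All leading terms of degree at least $3$ occur in $\cA$,
and none of degree $1$ or $2$. The flag is therefore generated by two variables of
each of the weights $3$, $4$ and $5$.

In the even sector, if $y'=Pu$, then
\begin{equation*}
\cL y=(1-x^2)(Pu'-P'u)-(2\mu+1)\,xPu .
\end{equation*}
Modulo $P$, the derivative of this polynomial is
\begin{equation*}
-u\big[(1-x^2)P''+(2\mu-1)xP'\big]=-4(\mu-1)Pu,
\end{equation*}
so $\cL y\in\cA$. If $y$ has degree $\ell$, its leading coefficient is multiplied
by $-\ell(\ell+2\mu-4)$.

In the odd sector one has $\cL(Pu)=P(\cL_\mu+4-4\mu)u$. If $u$ is an odd
eigenfunction of $\cL_\mu$ of degree $\ell-2$, the eigenvalue of $Pu$ is
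\begin{equation*}
-(\ell-2)(\ell-2+2\mu)+4-4\mu=-\ell(\ell+2\mu-4).
\end{equation*}
Thus \eqref{ES} holds with $\beta=2\mu-4$. The angular labels are $0,3,4,5,\dots$,
so the system is not a Dunkl oscillator.

\section{Conclusion}
We have shown that two features of the model of \cite{GIVZ}, polynomial
wavefunctions and an equidistant spectrum, characterize the Dunkl oscillators
among the conical oscillators with reflections in every dimension $d\geqslant3$.
The link between exact solvability and geometry is Theorem \ref{tube}. Its proof
uses the multiplication rule $F_aF_b\subset F_{a+b}$ but no bound on the number or
the weights of the variables.

Three questions are not settled here. Exact solvability has been assumed, and not
derived from superintegrability. The planar solutions have not been classified.
Finally, when there is no mirror and $M$ is not a sphere, we have proved only
Theorem \ref{tube}.

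\appendix
\section*{Appendix A}
\setcounter{section}{1}
The following results are quoted in the text.

\begin{itemize}
\item[(A1)] If the tangent bundle of a closed Riemannian manifold carries an
adapted complex structure, then the sectional curvature is non-negative \cite{LS}
and the metric is real analytic \cite{Lempert}.

\item[(A2)] Let $N$ be a compact connected manifold with non-negative curvature
and non-empty totally geodesic boundary. Then $N$ is homeomorphic to a disc bundle
over a closed totally geodesic submanifold, its soul, on which the distance to
$\pd N$ is constant. A geodesic on which this distance is a positive constant
bounds a flat totally geodesic strip, generated by a parallel normal field
\cite{CG}.

\item[(A3)] If all geodesics of a Riemannian manifold homeomorphic to $S^n$ are
closed, then they have the same least period. This is proved in \cite{GG} for
$n=2$ and in \cite{RW} for $n\geqslant4$. For $n=3$ it is proved in the preprint
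\cite{Dittmer}, on which only the case $d=4$ of Theorem \ref{main} depends.

\item[(A4)] If all geodesics of $M^n$ have least period $2\pi$, then
$\vol M/\vol S^n$ is a positive integer \cite{Weinstein}.

\item[(A5)] Suppose in addition that $n\geqslant2$ and that the Grauert tube is
entire. Then $TM$ is the complement of a smooth connected divisor $D$ in a
projective manifold $\mathcal X$. Each map
$\sigma+i\tau\mapsto\tau\dot\gamma(\sigma)$ extends, in the variable
$e^{i(\sigma+i\tau)}$, to a holomorphic map $\mathbb{CP}^1\to\mathcal X$. Normal
Jacobi fields extend to holomorphic sections of the pulled-back tangent bundle. A
basis of those vanishing at $\sigma=0$, together with the tangent vector, is
linearly independent at every point with $0<|\tau|<\infty$. See \cite{LS} and
Section 3 of \cite{BL}. Of the Zoll condition, the construction given there uses
only that the geodesic flow is a free circle action on the unit tangent bundle.
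\end{itemize}

\section*{Appendix B}
\setcounter{section}{2}
We prove the theorem of Burns and Leung in the form used in Section 5.1. Let $M$
be homeomorphic to $S^n$, $n\geqslant2$, with an entire Grauert tube, and let all
its geodesics have least period $2\pi$. We show that $M$ is the unit sphere.

Let $k$ be the number of conjugate points on a geodesic in $0<\sigma<2\pi$,
counted with multiplicity. In the free loop space $\Lambda M$, the $j$-fold
geodesics form a nondegenerate critical manifold of index $jk+(j-1)(n-1)$.
Moreover $H_i(\Lambda M,M;\mathbb Z_2)=0$ for $i<n-1$. If $k<n-1$, the class of
degree $k$ created by the first critical manifold must be killed by a later one.
This requires $2k+n-1\leqslant k+1$, that is $n=2$ and $k=0$. But on an orientable
surface a periodic Jacobi field has an even number of zeros per period, so $k$ is
odd. Hence $k\geqslant n-1$.

The manifold $\mathcal X$ of (A5) is simply connected. The first Chern class of
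its canonical bundle vanishes on $TM$, where it is, up to sign, that of the
complexification of an oriented real bundle. It is therefore an integer multiple
of $[D]$. Since $H^1(\mathcal X,\mathcal O)=0$, there is a meromorphic $n$-form
$\Omega$ on $\mathcal X$ with neither zeros nor poles in $TM$. On $M$, write
$|\Omega|=\eta\,d\vol$, where $\eta$ is smooth and positive.

Let $x$ be a point where $\eta$ is minimal, and let $\gamma$ be a unit speed
geodesic starting at $x$. Denote by $\sigma_1\leqslant\dots\leqslant\sigma_k$ its
conjugate times, and by $\Theta(\sigma)=\sigma^{n-1}(1+O(\sigma^2))$ the volume
density in polar coordinates. Evaluate $\Omega$ on $\dot\gamma$ and on the normal
Jacobi fields that vanish at $0$ with orthonormal derivatives. By (A5), the result
is a Laurent polynomial in $e^{i\sigma}$ whose zeros in $\C\setminus\{0\}$ all lie
on the unit circle. For real $\sigma$ its modulus is
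$\eta(\gamma(\sigma))|\Theta(\sigma)|$. Factoring it, we obtain for
$0\leqslant\sigma\leqslant\sigma_1$
\begin{equation*}
\eta(\gamma(\sigma))\,\Theta(\sigma)
=\eta(x)\Big(2\sin\frac\sigma2\Big)^{n-1}
\prod_{i=1}^k\Big(\cos\frac\sigma2-\cot\frac{\sigma_i}{2}\,\sin\frac\sigma2\Big).
\end{equation*}
Since $d\eta(x)=0$, the terms of order $\sigma^n$ give
$\sum_i\cot(\sigma_i/2)=0$. Thus $\sigma_1\leqslant\pi$. The inequality between
the arithmetic and geometric means, together with $k\geqslant n-1$, gives
\begin{equation*}
\Theta(\sigma)\leqslant\frac{\eta(x)}{\eta(\gamma(\sigma))}\,\sin^{n-1}\sigma
\leqslant\sin^{n-1}\sigma,\qquad0\leqslant\sigma\leqslant\sigma_1 .
\end{equation*}
Integrating up to the cut locus of $x$ yields $\vol M\leqslant\vol S^n$, and by
(A4) equality holds. So $\eta$ is constant. Every point is then a minimum of
$\eta$, and $\Theta(\sigma)=\sin^{n-1}\sigma$ on $[0,\pi]$ for every geodesic. The
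Taylor expansion of $\Theta$ shows that the Ricci curvature equals $n-1$. Since
$\vol M=\vol S^n$, the equality case of Bishop's theorem shows that $M$ is the
unit sphere.

\end{document}
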